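\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\im}{\operatorname{Im}}

\title[Nodal cubics and hyperK\"ahler rotations]{Nodal cubics and the limit of hyperK\"ahler rotations of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

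\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lau--Lee--Lin that the hyperK\"ahler rotations of del Pezzo pairs converge, at a large complex structure limit, to the compactified Landau--Ginzburg mirror. After one contraction, the rotated surface is described by at most eight points on a fixed nodal cubic. One inequality then shows that these points tend to a flex. The proof uses neither the Torelli theorem for Looijenga pairs nor their deformation classification, and it needs no genericity assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to Strominger--Yau--Zaslow \cite{SYZ}, the mirror of a Calabi--Yau manifold should be encoded in a special Lagrangian fibration that appears near a large complex structure limit. For a del Pezzo surface the mirror is a Landau--Ginzburg superpotential $W$, and the fibration lives on the complement of an anti-canonical curve. Lau--Lee--Lin \cite{LLL} showed how to recover $W$ from this fibration. The purpose of this paper is to give an elementary proof of their result.

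Fix a del Pezzo surface $Y$ of degree $d$, a smooth curve $D\in|-K_Y|$ and a primitive class $\alpha\in\HH_1(D)$. All (co)homology has integer coefficients. Put $X=Y\setminus D$, and write $\tilde\alpha\in\HH_2(X)$ for the tube over $\alpha$, that is, the circle bundle over $\alpha$ in the boundary of a tubular neighbourhood of $D$. Let $\Omega$ be a $2$-form with divisor $-D$ and $\int_{\tilde\alpha}\Omega>0$. Let $\omega$ be the \emph{exact} Tian--Yau metric \cite{TY} with $2\omega^2=\Omega\wedge\bar\Omega$. The hyperK\"ahler rotation $\check X$ is the oriented manifold $X$ with holomorphic volume form and K\"ahler form
\begin{equation}\label{eq:rotation}
\check\Omega=\omega-\ii\im\Omega,\qquad \check\omega=\operatorname{Re}\Omega .
\end{equation}
The surfaces to be studied are defined by the following theorem of Collins--Jacob--Lin. Rational elliptic surfaces are understood to be relatively minimal and to have a section.

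\begin{theorem}[{\cite{CJL1}; for the pole see \cite[Appendix A]{CJL2} and \cite[\S3]{CJL3}}]\label{thm:CJL}
The manifold $X$ has a special Lagrangian fibration with fibre class $\tilde\alpha$. On $\check X$ this fibration is holomorphic, and $\check X=\check Y\setminus\check D$ for a rational elliptic surface $\check Y$ with an $\mathrm I_d$ fibre $\check D$. The form $\check\Omega$ has a simple pole along $\check D$.
\end{theorem}

Now let $(Y_t,D_t)$, $t\in[0,1]$, be a continuous path in a holomorphic family of del Pezzo surfaces with anti-canonical divisors. It tends to a \emph{large complex structure limit} if $D_t$ is smooth for $t>0$ and $D_0$ is irreducible and nodal. Theorem \ref{thm:CJL}, applied to the vanishing cycle $\alpha_t$, gives a pair $(\check Y_t,\check D_t)$ for each $t>0$.

\begin{theorem}[{=Theorem \ref{thm:limit}; \cite[Theorem 1.4]{LLL}}]\label{thm:main}
As $t\to0$, the pairs $(\check Y_t,\check D_t)$ converge to the unique pair $(\check Y_e,\check D_e)$ with trivial periods in their deformation family. The surface $\check Y_e$ is the minimal smooth compactification of the superpotential of $Y_0$ with its monotone symplectic form.
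\end{theorem}

Convergence has the following concrete meaning. We construct a holomorphic family of pairs over a torus $(\C^*)^n$, whose fibre over $e=(1,\dots,1)$ is $(\check Y_e,\check D_e)$, and we show that $(\check Y_t,\check D_t)$ is the fibre over a point $a(t)\to e$. In particular the period points converge.

The proof in \cite{LLL} estimates periods in coordinates at the node of $D_0$. It passes from periods to surfaces through the Torelli theorem of Gross--Hacking--Keel \cite{GHK} and Friedman's classification of deformation families \cite[\S9]{Fr}. The limit is then built by a toric computation for $d\ge6$ and by a separate construction for each $d\le5$.

We instead contract a section of $\check Y$ together with all but one component of $\check D$. Apart from one variant in degree eight, the result is the plane blown up at $9-d$ points $a_i\in\C^*$ of a nodal cubic. These points determine $\check Y$, and the numbers $a_1^3$ and $a_i/a_1$ are periods. This observation replaces both the Torelli theorem and the classification. The period estimate becomes the single inequality \eqref{eq:bound}, which is applied away from the node. Besides Theorem \ref{thm:CJL} and the list of superpotentials, which define the objects in the statement, we use only standard facts about surfaces.

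\begin{remark}
The reason for the convergence is the one found in \cite{LLL}: $\omega$ is exact, and one period diverges while the others stay bounded. The individual tools are also known. Recovering blown-up points from the group law of an anti-canonical curve is classical \cite{Loo,McM}, as are blow-ups and contractions within an anti-canonical cycle \cite{Loo,Fr}. The tube construction in Lemma \ref{lem:period} is that of \cite[\S3]{Fr}. The use of binomial coefficients in Proposition \ref{prop:LG} comes from \cite[Lemma 2.8]{GHK}, and Lutz \cite{Lutz} proved triviality of periods for maximally mutable Laurent polynomials in general. The elliptic surfaces of these superpotentials are also studied in \cite{GGLP,GR}. We prove what we need from all of these works.
\end{remark}

\section{Rational elliptic surfaces and nodal cubics}

In this section $(\check Y,\check D)$ is any rational elliptic surface with an $\mathrm I_d$ fibre, and $F=-K_{\check Y}$ is the fibre class. For a curve $B$ on a rational surface, $B^\perp$ denotes the group of classes orthogonal to every component of $B$. The pair $(\check Y,\check D)$ has \emph{trivial periods} if every line bundle in $\check D^\perp$ is trivial on $\check D$.

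\subsection{Contraction of the \texorpdfstring{$\mathrm I_d$}{Id} fibre}

\begin{definition}
A \emph{nodal pair} $(S,C)$ of degree $d\geq1$ is a smooth projective rational surface $S$ with $K_S^2=d$, an irreducible nodal curve $C\in|-K_S|$, and a chosen branch of $C$ at the node.
\end{definition}

Here $-K_S$ is nef, and $K_S^\perp$ is negative definite by the Hodge index theorem. Take a coordinate $s$ on the normalization of $C$, with the chosen branch at $\infty$ and the other at $0$. The usual isomorphism $\Pic^0(C)\cong\C^*$ gives a homomorphism
\[
\chi\colon K_S^\perp\to\C^*,\qquad \chi(\delta)=\prod_j s_j^{m_j}\quad\text{if }\ \delta|_C\cong\mathcal O_C\Big(\sum_j m_j[s_j]\Big).
\]

Blow up $S$ a total of $d-1$ times, each time at the point $s=\infty$ of the strict transform of $C$. Each centre is a node of the reduced total transform of $C$, which therefore remains an anti-canonical cycle. At the end this cycle has $d$ components, and $-K$ has degree $1$ on one of them and degree $0$ on the others. So $-K$ is nef and $K^2=1$. On such a surface $|-K|$ is a pencil with a single, simple base point \cite[\S8.3]{Dol}. Blowing up that point gives a rational elliptic surface with an $\mathrm I_d$ fibre, which we call \emph{the elliptic surface of $(S,C)$}. In a holomorphic family of nodal pairs all the centres vary holomorphically, so the elliptic surfaces form a holomorphic family.

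\begin{lemma}\label{lem:contract}
Every $(\check Y,\check D)$ is the elliptic surface of a nodal pair $(S,C)$ of degree $d$. If $\pi\colon\check Y\to S$ is the blow-down, then
\begin{equation}\label{eq:split}
\check D^\perp=\pi^*K_S^\perp\oplus\Z F,
\end{equation}
and $(\check Y,\check D)$ has trivial periods if and only if $\chi\equiv1$.
\end{lemma}

\begin{proof}
Take a section $O$, and number the components $\check D_1,\dots,\check D_d$ cyclically so that $O$ meets $\check D_1$. The chain $O,\check D_1,\dots,\check D_{d-1}$ has self-intersections $-1,-2,\dots,-2$, so it can be contracted in this order. Let $S$ be the result and $C$ the image of $\check D_d$. The curve $O$ is contracted to the base point of the anti-canonical pencil. Each of the other curves is contracted to a node of the cycle, always at the same point of $\check D_d$. We take this point as the chosen branch, and the construction above reverses the contractions.

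If $L\in\check D^\perp$, then $L-(L\cdot O)F$ is orthogonal to $F$ and to all the contracted curves, so it lies in $\pi^*K_S^\perp$. This gives \eqref{eq:split}. Finally, $F|_{\check D}$ is trivial, and $\pi^*\colon\Pic^0(C)\to\Pic^0(\check D)$ is an isomorphism because $\check D\to C$ only contracts a chain of rational curves.
\end{proof}

\subsection{Normal form of nodal pairs}\label{sec:normal}
Let $\Gamma\subset\PP^2$ be the nodal cubic
\[
\Phi:=uvw-u^3-v^2w=0,\qquad (u:v:w)=\big(s(1-s):s:(s-1)^3\big).
\]
The three coordinates span the polynomials $c_3s^3+\dots+c_0$ with $c_0=-c_3$. Hence three smooth points of $\Gamma$ are collinear exactly when their product is $1$. Also the maps $s\mapsto1/s$ and $s\mapsto\zeta s$, $\zeta^3=1$, preserve this linear system, so they extend to $\PP^2$. We define ten holomorphic families of nodal pairs $S(a)$, $a\in(\C^*)^n$.
\begin{itemize}
\item \emph{Plane type}, with $1\le d\le9$ and $n=9-d$. Blow up successively the points $s=a_1,\dots,a_n$ on the strict transform of $\Gamma$. Repetitions are allowed.
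\item \emph{Quadric type}, with $d=8$ and $n=2$. Blow up $a_1,a_2$ in the same way, and contract the strict transform of the line through them (the tangent line if $a_1=a_2$). This is a $(-1)$-curve for every $a$, and a smooth family of $(-1)$-curves can be contracted simultaneously \cite{FN}.
\end{itemize}
Write $(\check Y(a),\check D(a))$ for the elliptic surface of $S(a)$, and $(\check Y_e,\check D_e)$ for the one at $e=(1,\dots,1)$.

For $d=8$ the lattice $K_S^\perp$ is $\langle-8\rangle$ in plane type and $\langle-2\rangle$ in quadric type. By \eqref{eq:split} this lattice is $\check D^\perp/\Z F$, so the type is a deformation invariant of $(\check Y,\check D)$.

\begin{proposition}\label{prop:normal}
Every nodal pair $(S,C)$ is isomorphic to some $S(a)$ such that $|\arg a_1|\le\pi/3$ and each of the numbers $a_1^3$, $a_i/a_1$ equals $\chi(\delta)$ for a class $\delta\in K_S^\perp$ with $\delta^2\ge-8$. (For $d=9$ these conditions are empty.)
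\end{proposition}

\begin{proof}
A $(-1)$-curve meets $C$ transversally at one smooth point, so contracting it gives another nodal pair. Thus $S$ arises from a minimal surface by blowing up smooth points of the nodal curve. Since $-K$ is nef, the minimal surface is $\PP^2$, $\F_0$ or $\F_2$.

The surfaces $\F_0$ and $\F_2$ are minimal resolutions of quadrics. Let $f_1,f_2$ be the classes of the two rulings; on $\F_2$ take $f_2$ to be the fibre and $f_1-f_2$ the $(-2)$-curve, which is disjoint from $C$. Blow up a smooth point $p\in C$, with exceptional curve $E$. Projection from $p$ presents the result as $\PP^2$ blown up twice, with line class and total exceptional classes
\begin{equation}\label{eq:projection}
H=f_1+f_2-E,\qquad E_1=f_1-E,\qquad E_2=f_2-E .
\end{equation}
Hence either $S$ is a blow-up of $\PP^2$, or $S$ is $\F_0$ or $\F_2$.

In the first case, identify the image of $C$ with $\Gamma$ by a projective transformation that puts the chosen branch at $\infty$. Then $S=S(a)$ is of plane type, and
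\begin{equation}\label{eq:points}
a_1^3=\chi(3E_1-H),\qquad a_i/a_1=\chi(E_i-E_1).
\end{equation}
These classes have square at least $-8$.

In the second case, choose $p$ with $\mathcal O_C(2p)\cong(2f_1-f_2)|_C$, which amounts to taking a square root in $\C^*$. Apply the first case to the blow-up at $p$. By \eqref{eq:projection} we have $E=H-E_1-E_2$, so $S=S(a)$ is of quadric type. Since $3E_1-H=2f_1-f_2-2E$, the equations \eqref{eq:points} read $a_1^3=1=\chi(0)$ and $a_2/a_1=\chi(f_2-f_1)$.

In both cases a symmetry $s\mapsto\zeta s$ achieves $|\arg a_1|\le\pi/3$ without changing $a_1^3$ or $a_i/a_1$.
\end{proof}

\begin{corollary}\label{cor:unique}
The pairs $(\check Y,\check D)$ of a given degree and type form one deformation family. Up to isomorphism, $(\check Y_e,\check D_e)$ is its only member with trivial periods.
\end{corollary}

\begin{proof}
Combine Lemma \ref{lem:contract} and Proposition \ref{prop:normal}. If $\chi\equiv1$, the proposition gives $a=e$. Conversely, for $a=e$ the classes $H$ and $E_i$ restrict to multiples of the point $s=1$, so $\chi\equiv1$.
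\end{proof}

\subsection{Compactification of the superpotentials}
Up to additive constants, the superpotentials of the monotone del Pezzo surfaces are the following \cite[Table 1]{PT}. We put $\ell=1+x+y$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l||c|l}
\PP^2 & x+y+(xy)^{-1} & d=5 & \ell\,(1+x^{-1})(1+y^{-1})\\
\PP^1\times\PP^1 & x+y+x^{-1}+y^{-1} & d=4 & (1+x)^2(1+y)^2/(xy)\\
\F_1 & x+y+xy+(xy)^{-1} & d=3 & \ell^3/(xy)\\
d=7 & \ell\,(1+(xy)^{-1}) & d=2 & \ell^4/(xy)\\
d=6 & (1+x)(1+y)(1+(xy)^{-1}) & d=1 & \ell^6/(xy^2)
\end{array}
\]
The minimal smooth compactification of $W\colon(\C^*)^2\to\C$ is its relatively minimal smooth projective model over $\PP^1$. Wall-crossing changes $W$ by a birational substitution, so it does not change this model.

\begin{proposition}\label{prop:LG}
The minimal smooth compactification of the superpotential of $Y$ is the surface $\check Y_e$ of degree $K_Y^2$. It is of quadric type if $Y=\PP^1\times\PP^1$ and of plane type otherwise.
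\end{proposition}

\begin{proof}
\emph{The case $d\le2$.} The cubics $w^3$ and $uw^2$ restrict on $\Gamma$ to $(s-1)^9$ and $-s(s-1)^7$. The first passes through the eight centres at $s=1$ used for $d=1$. The second passes through the seven centres at $s=1$ and the node used for $d=2$. In the chart $w=1$, the fibration of $\check Y_e$ is therefore $1/\Phi$ or $u/\Phi$ respectively. The birational substitution $u=y/\ell^2$, $v=y/\ell^3$ gives
\[
\frac1\Phi=\frac{\ell^6}{xy^2},\qquad \frac u\Phi=\frac{\ell^4}{xy},\qquad \frac{\dd u\wedge\dd v}{\Phi}=\frac{\dd x\wedge\dd y}{xy}.
\]
The resulting map $(\C^*)^2\dashrightarrow\check Y_e\setminus\check D_e$ is a morphism by relative minimality, and it is an open embedding by the last identity.

\emph{The case $d\ge3$.} From the table, the Newton polygon $P$ of $W$ is reflexive of area $(12-d)/2$, and the coefficients of $W$ along each edge are the binomial coefficients. Let $V$ be the minimal resolution of the toric surface of $P$, with boundary $B=\sum B_i$. Then $1$ and $W$ are sections of $-K_V$, and $1$ cuts out $B$. Also $K_V^2=12-d$, so $B$ has $d$ components by Noether's formula.

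The curve $W=0$ meets $B$ only at the points $m_i\in B_i$ with toric coordinate $-1$. Blow up these $12-d$ base points, counted with multiplicity, successively on the strict transform of $B$. The anti-canonical pencil $\langle1,W\rangle$ becomes base point free. We obtain a rational elliptic surface that compactifies $W$, with $B$ as an $\mathrm I_d$ fibre and the last exceptional curve as a section.

The Picard group of this surface is generated by the total exceptional classes and the ample classes of $V$. Each generator has a representative that meets $B$ only at the points $m_i$. For an ample class, take a Laurent polynomial on its polygon with binomial coefficients along the edges. Hence every line bundle $L$ restricts to $\mathcal O_B(\sum(L\cdot B_i)m_i)$, and the periods are trivial. By Corollary \ref{cor:unique} the surface is $\check Y_e$.

It remains to find the type when $d=8$. In quadric type, the $(-2)$-curve $E_1-E_2$ gives $\check Y_e$ a reducible fibre besides $\check D_e$. In plane type there is none, since $\check D_e^\perp$ has no class of square $-2$. For both potentials the edges of $P$ have length one, so all exceptional curves are sections and reducibility can be tested in $(\C^*)^2$. For $\PP^1\times\PP^1$, the zero fibre of $W=(x+y)(1+xy)/(xy)$ is reducible. For $\F_1$ and every $q\in\C$, the polynomial
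\[
xy^{-1}(W-q)=y^{-2}+x(x-q)\,y^{-1}+x(x+1)
\]
is irreducible by Eisenstein's criterion at $x$.
\end{proof}

\section{From hyperK\"ahler rotations to the mirror}

We now prove Theorem \ref{thm:main} in the following precise form.

\begin{theorem}\label{thm:limit}
Let $(Y_t,D_t)$ tend to a large complex structure limit. Take the family of \S\ref{sec:normal} of degree $K_{Y_0}^2$, of quadric type if $Y_0=\PP^1\times\PP^1$ and of plane type otherwise. Then
\[
(\check Y_t,\check D_t)\cong\big(\check Y(a(t)),\check D(a(t))\big)\quad\text{with}\quad a(t)\to e\ \text{ as }t\to0 .
\]
The limit is the unique pair with trivial periods in this deformation family, and it is the minimal smooth compactification of the superpotential of $Y_0$.
\end{theorem}

For a curve $B$ on a smooth projective rational surface $V$, the homology sequence of $(V,V\setminus B)$ and the duality $\HH_k(V,V\setminus B)\cong\HH^{4-k}(B)$ give an exact sequence
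\begin{equation}\label{eq:exact}
0\to\HH^1(B)\to\HH_2(V\setminus B)\to B^\perp\to0 .
\end{equation}
If $B$ is smooth or is a cycle of rational curves, the image of $\HH^1(B)$ is spanned by the tubes over loops in the smooth locus of $B$. We apply this sequence to the two compactifications of the manifold $X$.

\begin{lemma}\label{lem:period}
In the setting of Theorem \ref{thm:CJL}, let $(\check Y,\check D)$ be the elliptic surface of $(S,C)$. There is an isometry $K_S^\perp\cong K_Y^\perp$ with the following property. If the class of a $2$-cycle $\gamma\subset X$ in $K_Y^\perp$ corresponds to $\delta\in K_S^\perp$, then
\begin{equation}\label{eq:bound}
|\chi(\delta)-1|\le\frac{\big|\int_\gamma\Omega\big|\cdot\big|\int_{\tilde\alpha}\Omega\big|}{2\pi A},
\qquad\text{where }\ A=\frac{\ii}{2}\int_D\mu\wedge\bar\mu,\quad \mu=\operatorname{Res}_D\Omega .
\end{equation}
\end{lemma}

\begin{proof}
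Complete $\alpha$ to a basis $\alpha,\beta$ of $\HH_1(D)$. Let $T\subset S\setminus C\subset\check X$ be the tube over the circle $|s|=1$. Let $R$ be the radical of the intersection form on $\HH_2(X)=\HH_2(\check X)$. Since $K_Y^\perp$ and $K_S^\perp$ are negative definite, \eqref{eq:exact} and \eqref{eq:split} give
\[
\Z\tilde\alpha\oplus\Z\tilde\beta=R=\Z T\oplus\Z F,\qquad K_Y^\perp\cong\HH_2(X)/R\cong K_S^\perp .
\]
As $\omega$ is exact, \eqref{eq:rotation} shows that $\int_\gamma\check\Omega=-\ii\im\int_\gamma\Omega$ for every cycle $\gamma$. So the periods of $\check\Omega$ on $R$ form the group $\ii h\Z$, where $h=|\im\int_{\tilde\beta}\Omega|$. Since $\int_F\check\Omega=0$, it follows that $\int_T\check\Omega=\pm\ii h$.

We claim that
\begin{equation}\label{eq:abel}
\chi(\delta)=\exp\Big(\pm2\pi\ii\int_\gamma\check\Omega\Big/\int_T\check\Omega\Big)=\exp\Big(\pm\frac{2\pi\ii}{h}\im\int_\gamma\Omega\Big).
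\end{equation}
The exponentials depend only on $\gamma$ modulo $R$, so we may choose the cycle. Write $\delta=C_1-C_2$, where $C_1,C_2\subset S$ are smooth curves meeting $C$ transversally at distinct smooth points. Join the points of $C_2\cap C$ to those of $C_1\cap C$ by paths $\sigma_j$ in the smooth locus of $C$. Remove small discs about these points from $C_1-C_2$, and glue in the tubes over the $\sigma_j$. This gives a cycle $\gamma\subset S\setminus C$ of class $\delta$. The form $\check\Omega$ vanishes on $C_1$ and $C_2$, and its residue on $C$ is a multiple of $\dd s/s$. Shrinking the tubes, we get
\[
2\pi\ii\int_\gamma\check\Omega\Big/\int_T\check\Omega=\pm\sum_j\int_{\sigma_j}\frac{\dd s}{s}.
\]
Exponentiating proves \eqref{eq:abel}.

Finally, the parallelogram spanned by $\int_{\tilde\alpha}\Omega=2\pi\ii\int_\alpha\mu$ and $\int_{\tilde\beta}\Omega=2\pi\ii\int_\beta\mu$ has area $4\pi^2A$, base $|\int_{\tilde\alpha}\Omega|$ and height $h$. Substituting for $h$ in \eqref{eq:abel} and using $|\exp(\ii\theta)-1|\le|\theta|$ gives \eqref{eq:bound}.
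\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Lemma \ref{lem:contract}, $(\check Y_t,\check D_t)$ is the elliptic surface of a nodal pair. Write this pair as $S(a(t))$, with $a(t)$ as in Proposition \ref{prop:normal}. It has the stated type, because its lattice $K_S^\perp$ is isometric to $K_{Y_t}^\perp\cong K_{Y_0}^\perp$ by Lemma \ref{lem:period}.

For small $t$, identify $Y_t$ with $Y_0$ by a smooth trivialization of the family. The right side of \eqref{eq:bound} is unchanged when $\Omega$ is multiplied by a nonzero complex number. We may therefore evaluate it with forms $\Omega_t$ that vary continuously up to $t=0$, where $\Omega_0$ has divisor $-D_0$.

\emph{The numerator is bounded.} The definite lattice $K_{Y_0}^\perp$ has finitely many classes of square at least $-8$. Since $D_0$ is irreducible, \eqref{eq:exact} represents each of them by a cycle in $Y_0\setminus D_0$. Up to sign, $\tilde\alpha_t$ is also represented by a fixed cycle there, namely the tube over a circle around the node in one branch of $D_0$. These finitely many compact cycles avoid $D_t$ for small $t$, and $\Omega_t\to\Omega_0$ uniformly on them.

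\emph{The denominator tends to infinity.} On the smooth locus $\C^*$ of $D_0$, the residue $\mu_0$ is a nonzero multiple of $\dd s/s$, so this locus has infinite area. Along each compact part of it, $(D_t,\mu_t)$ converges smoothly to $(D_0,\mu_0)$. Hence $A_t\to\infty$.

By \eqref{eq:bound} and Proposition \ref{prop:normal}, $a_1(t)^3\to1$ and $a_i(t)/a_1(t)\to1$. Since $|\arg a_1(t)|\le\pi/3$, we conclude that $a(t)\to e$. The two descriptions of the limit are Corollary \ref{cor:unique} and Proposition \ref{prop:LG}.
\end{proof}

\begin{remark}
The version of the theorem in \cite[Theorem 3.1]{LLL} takes $Y_0$ to be generic, which is not needed here. The proof also shows that $|a_i(t)|=1$ and that $a(t)-e=O(1/A_t)$.
\end{remark}

\end{document}
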